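# Certified global optimization of cross-resonance dynamics with curves of bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global search can find good quantum control pulses, but it cannot show that no better ones exist. Here we treat analytically the cross-resonance problem on which Dalgaard et al. benchmarked AlphaZero. An exact mapping to curves of bounded curvature gives closed-form lower bounds on the infidelity of every pulse. At weak coupling the bounds are attained, which determines the optimal error as a function of the time allowed. At the benchmark parameters, the infidelity exceeds $1.02\times10^{-4}$ up to 153 ns, and an exact gate needs more than 207 ns. We give a 52.4 ns pulse within 1% of the global optimum for its duration, and a 199.6 ns pulse with infidelity below $7.5\times10^{-6}$. We also give a 57.3 ns digital sequence that is more accurate than every sequence lasting 60 to 150 ns.

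---

Constrained quantum control landscapes can contain many traps [1]. This has motivated supplementing local optimizers such as GRAPE [2] with global exploration. Dalgaard, Motzoi, Sørensen and Sherson [3] applied AlphaZero to a cross-resonance gate [4] with digital, filtered and piecewise-constant controls. Alone or combined with GRAPE, it outperformed the other methods they tested. They inferred a quantum speed limit near 60 ns. They also observed an error plateau, and reported that infidelities below $10^{-4}$ require more than 200 ns.

A search cannot decide whether such features belong to the system, the pulse parametrization or the optimizer. The same holds for other numerical studies of this gate [5,6].

Rigorous results exist in related settings. With instantaneous control of both qubits, the gate would take 50 ns [7]. Convex relaxations give numerical certificates one instance at a time [8,9]. Space-curve methods turn speed limits into shortest-curve problems [10,11], and Nelson and Barnes recently used them to find exact gate times when only the spectral width is bounded [12]. To our knowledge, none of this work determines the plateau or the second speed limit of the singly driven gate.

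Here we derive both. We identify an observable that the target leaves fixed, but which moves at a constant speed whatever the pulse. It must therefore travel around a closed loop, and it can turn only at a limited rate. We then construct pulses that approach the resulting bounds. No simulations are used, and all new numbers are evaluations of the formulas below.

## I. Results

### A. Unified geometric bound

Up to a constant, the two-qubit Hamiltonian of Ref. [3] is

$$H(t)=-\frac{\Delta}{2}ZI+\frac J2(XX+YY)+\Omega(t)\,XI. \tag{1}$$

Write $V_\varphi=e^{-i\varphi ZX/2}$. The target is $V=V_{\pi/2}$, the principal root $\sqrt{ZX}$ up to a phase. A pulse of duration $T$ has infidelity

$$\mathcal I=1-\left|\tfrac14\mathrm{Tr}\,V^\dagger U(T)\right|^2 .$$

The benchmark values are $J/2\pi=5$ MHz and $\Delta/2\pi=350$ MHz. Analog pulses obey $0\le\Omega\le\Omega_{\max}=2\pi\times1$ GHz.

Set $w^2=\Delta^2+J^2+4\Omega_{\max}^2$ and $\mu=J\Delta/w^2$. Define a turning rate, a turning radius and an angle by

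$$K=J\sqrt{1-\frac{\Delta^2}{w^2}},\qquad 
\rho=\frac{J^2\sqrt{1+\mu^2}}{K\sqrt{(\Delta+\mu J)^2+J^2}},\qquad 
\cos\theta=\frac{\mu^2}{1+\mu^2}.$$

We also need the following function and its zero $L_\theta$:

$$d_\theta(L)=4\cos\frac{L-\theta}{4}-2\sin\frac\theta2,\qquad 
L_\theta=2\pi+\theta-4\arcsin\!\Big(\tfrac12\sin\frac\theta2\Big).$$

**Theorem 1.** For all $J,\Delta>0$, every integrable pulse with $|\Omega|\le\Omega_{\max}$ satisfies

$$\sqrt{\mathcal I}\ge\sin\frac{\theta-KT}{2}\qquad\text{if }KT\le\theta, \tag{2}$$

$$\sqrt{\mathcal I}\ge\rho\sin\frac{KT}{2}\qquad\text{if }KT\le2\pi, \tag{3}$$

$$\sqrt{\mathcal I}\ge\frac{\rho\,d_\theta(KT)}{2(1+\pi\rho)}\qquad\text{if }2\pi-\theta\le KT\le L_\theta. \tag{4}$$

In particular, an exact gate requires $T\ge L_\theta/K$. Without an amplitude limit, the same holds with $K=J$, $\theta=\pi/2$ and $\rho=J/\sqrt{\Delta^2+J^2}$.

At the benchmark, $K/2\pi=4.92515$ MHz, $\rho^2=2.1029\times10^{-4}$, and $\theta$ is within $2\times10^{-7}$ of $\pi/2$. Using Eq. (2) below 50 ns and Eq. (3) above it gives

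$$\mathcal I>1.02\times10^{-4}\qquad\text{for all }T\le153\text{ ns}.$$

An exact gate requires $T>207.08$ ns. The plateau seen in Ref. [3] is thus a property of the Hamiltonian.

### B. Digital gate sequences

In the single-flux-quantum problem of Ref. [3], each 2 ps slot is either empty (0) or occupied (1). An occupied slot holds a centred Gaussian of area $a=2\pi/1000$ and standard deviation 0.25 ps, cut off at the slot edges. Exponents below denote repetition.

**Theorem 2.** At the benchmark values of $J$ and $\Delta$, the string

$$0^{365}\,1^{319}\,0^{461}\,1^{26362}\,0^{461}\,1^{319}\,0^{365} \tag{5}$$

lasts 57.304 ns and has $\mathcal I<1.375\times10^{-4}$. Every string of that duration has $\mathcal I>1.28\times10^{-4}$. Every string lasting between 60 and 150 ns has $\mathcal I>1.375\times10^{-4}$.

This comparison is within the same control class. String (5) is shorter than the speed limit inferred in Ref. [3], and more accurate than anything an optimizer can return at 60 ns.

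### C. Constrained analog pulses

Theorem 1 applies under any bandwidth restriction. For example, Ref. [3] compares optimizers on filtered pulses at 96 ns. There Eq. (3) gives $\mathcal I>2.03\times10^{-4}$ for any filter and any amplitude.

When only the amplitude is constrained, the bounds are sharp at weak coupling. Let $E(L)$ be the infimum of $\mathcal I$ over pulses with $0\le\Omega\le\Omega_{\max}$ and duration at most $L/K$. Put

$$L_*=L_{\pi/2}=\frac{5\pi}{2}-4\arcsin\frac1{\sqrt8}=6.4085\ldots$$

**Theorem 3.** Fix finite $\Delta,\Omega_{\max}>0$ and let $J\to0$. Then

$$E(L)=\begin{cases}
\sin^2(\pi/4-L/2)+o(1), & 0<L\le\pi/2,\\[2pt]
\rho^2/2+o(\rho^2), & \pi/2<L\le3\pi/2,\\[2pt]
\rho^2\big[2\cos(L/4-\pi/8)-1/\sqrt2\,\big]^2+o(\rho^2), & 3\pi/2\le L\le L_*.
\end{cases}$$

For each $L>L_*$ and all sufficiently small $J$, some pulse of duration at most $L/K$ has $\mathcal I=0$. Pulses taking only the values $0$ and $\Omega_{\max}$ suffice throughout.

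The optimal error therefore has three thresholds. It reaches the plateau at $KT=\pi/2$, leaves it at $3\pi/2$, and vanishes at $L_*$. With the benchmark value of $K$, these times are 50.8, 152.3 and 207.1 ns.

### D. Piecewise-constant analog pulses

AlphaZero was found to favour palindromic pulses [3]. We use that symmetry to reduce the design to following two Bloch vectors. Each pulse in Table I is a palindrome. Its first half is off for $\tau_0$, on for $\tau_1$, off for $\tau_2$ and on for $\tau_3$.

**Table I.** Pulses approximating $V_\varphi$, with times in ns. $P_0$ is string (5) with each slot replaced by its mean amplitude.

| Pulse | $\varphi$ | $\Omega_{\rm on}/2\pi$ (GHz) | $\tau_0$ | $\tau_1$ | $\tau_2$ | $\tau_3$ |
|---|---|---|---|---|---|---|
| $P_0$ | 90° | 0.49996833 | 0.730 | 0.638 | 0.922 | 26.362 |
| $P_1$ | 90° | 0.998 | 0 | 0.3527 | 0.8226 | 25.0266 |
| $P_2$ | 19.15° | 0.998 | 0 | 0.3503 | 0.8893 | 5.03834 |
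| $P_3$ | 51.70° | 0.9976 | 0 | 0.1123 | 0.6332 | 86.50318 |

**Theorem 4.** At the benchmark parameters, $P_1$ lasts 52.404 ns and has $\mathcal I<1.112\times10^{-4}$. The concatenation $P_2P_3P_2$ lasts 199.61 ns and has $\mathcal I<7.5\times10^{-6}$.

At the duration of $P_1$, Eq. (3) gives $\mathcal I>1.104\times10^{-4}$. This five-segment pulse is therefore within 1% of the global optimum. By the same bound, it is more accurate than every admissible pulse lasting 53 to 150 ns. The composite pulse goes more than an order of magnitude below the plateau in under 200 ns.

## II. Discussion

The plateau has a simple origin. The coupling shifts the undriven qubit by about $J^2/\Delta$. The drive can refocus this shift only through the coupling itself, which is slow. The optimal refocusing curve has three arcs and is the curve of the short-CORPSE composite pulse [13].

Our chord inequality also proves that short-CORPSE is time optimal, a question left open in Ref. [14]. Consider one qubit driven in both quadratures with Rabi frequency at most 1. The target, up to a phase, is a rotation by $\theta\in(0,\pi]$ about a transverse axis. The unit vector $U^\dagger ZU$ moves at speed at most 1 and ends at angle $\theta$ from its start. First-order robustness to detuning means that its time integral vanishes. The Lemma in Methods then forces $T\ge L_\theta$, which is the duration of short-CORPSE.

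The results have limits. Unlike AlphaZero, our method is specific to Eq. (1), a model that omits leakage and decoherence. The analog pulses of Table I are unfiltered and do not switch on the 2 ns grid of Ref. [3], so for those two restricted classes we provide only lower bounds. Exact attainment of the gate near $L_*/K$ is proved only asymptotically in $J$.

The closed-form bounds give the benchmark an absolute scale. A search algorithm can now be scored by its distance from a proven limit.

## III. Methods

### Dressed frame

We use the norm $\|A\|^2=\mathrm{Tr}(A^\dagger A)/\dim$. Put

$$D=\sqrt{\Delta^2+J^2},\qquad k=J\Delta/D,\qquad \nu=J^2/D.$$

The unitary $\exp[\tfrac i2\arcsin(J/D)\,XY]$ commutes with $XI$ and with $V_\varphi$. Conjugating by it leaves $\mathcal I$ unchanged and turns Eq. (1) exactly into

$$H=-\frac D2ZI+\Omega\,XI+\frac k2XX+\frac\nu2IZ. \tag{6}$$

The operators $(G_0,\dots,G_4)=(IX,-IY,XZ,YZ,-ZZ)$ anticommute pairwise and generate all $4\times4$ matrices. Their Heisenberg equations close:

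$$\begin{aligned}
\dot G_0&=\nu G_1, & \dot G_1&=-\nu G_0+kG_2, & \dot G_2&=-kG_1+DG_3,\\
\dot G_3&=-DG_2+2\Omega G_4, & \dot G_4&=-2\Omega G_3.
\end{aligned} \tag{7}$$

This is the free-fermion structure familiar from controlled spin chains [15], written in Frenet form [11]. We regard the $G_j(t)$ as an orthonormal frame in $\mathbb R^5$, which determines $U$ up to a phase. The target fixes $G_0,G_2,G_3$ and sends $G_1$ to $-G_4$.

Any real unit combination $G$ of the $G_j$ is unitary. With $W=UV^\dagger$ and $z=\mathrm{Tr}\,W/4$, we have $\|W-z\|^2=\mathcal I$. Hence

$$\|U^\dagger GU-V^\dagger GV\|=\|[G,W-z]\|\le2\sqrt{\mathcal I}. \tag{8}$$

### Chord inequality

**Lemma.** Let $\mathbf t(s)$, $0\le s\le L$, move on the unit sphere of $\mathbb R^n$ at speed at most 1.

(a) If $L\le2\pi$, then $|\int\mathbf t\,ds|\ge2\sin(L/2)$.

(b) If the endpoints make an angle $\theta\in(0,\pi]$ and $2\pi-\theta\le L\le L_\theta$, then $|\int\mathbf t\,ds|\ge d_\theta(L)$.

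Part (a) is a case of the classical Schur–Schmidt bow lemma [16], whose projection argument we extend. Shortest curves of bounded curvature were classified in the plane by Dubins, and in three dimensions by Sussmann, where helicoidal minimizers also occur [17]. We need neither classification.

*Proof.* Let $\ell=L/2$ and project onto $\mathbf m=\mathbf t(\ell)$. At distance $s$ from the midpoint, the angle to $\mathbf m$ is at most $s$. Integrating its cosine gives (a).

For (b), set $C(x)=\cos\min(x,\pi)$ and $S(x)=\int_0^xC$. Suppose an endpoint makes an angle $\psi$ with $\mathbf m$, so that $\psi\le\min(\ell,\pi)$. On that half of the path, the angle is at most $\min(s,\psi+\ell-s)$. The half therefore contributes at least

$$g(\psi)=2S\big((\ell+\psi)/2\big)-\sin\psi .$$

Since $C$ is nonincreasing, so is $g$ on $[0,\min(\ell,\pi)]$.

A spherical triangle has perimeter at most $2\pi$, so the two endpoint angles sum to at most $2\pi-\theta$. Increase them within $[0,\min(\ell,\pi)]$ until equality holds, which is possible because $L\ge2\pi-\theta$. They are then $\pi-\theta/2\pm y$ with $0\le y\le\theta/2$.

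Put $p=\pi/2-(L-\theta)/4$, which lies in $(0,\theta/2]$. The projection is at least

$$h(y)=2S(\pi-p+y/2)+2S(\pi-p-y/2)-2\sin(\theta/2)\cos y .$$

For $y\le2p$,

$$h'(y)=2\sin(\theta/2)\sin y-2\sin p\,\sin(y/2)\ge0 .$$

For $2p<y\le\theta/2$,

$$h'(y)=\cos(p+y/2)-1+2\sin(\theta/2)\sin y\ge\cos y-1+2\sin^2y\ge0 .$$

Thus $h(y)\ge h(0)=d_\theta(L)$. ∎

### Lower bounds (Theorem 1)

Define the unit vectors

$$\mathbf a=\frac{(D+\mu k)G_0+\mu\nu G_2}{\sqrt{(\Delta+\mu J)^2+J^2}},\qquad 
\mathbf t=\frac{G_1+\mu G_3}{\sqrt{1+\mu^2}} .$$

For every pulse, Eq. (7) gives $\dot{\mathbf a}=\rho K\,\mathbf t$ and

$$|\dot{\mathbf t}|^2\le\nu^2+(k-\mu D)^2+4\mu^2\Omega^2\le J^2-2\mu J\Delta+\mu^2w^2=K^2 .$$

In the variable $s=Kt$, the Lemma applies with $L=KT$, and $\mathbf a(T)-\mathbf a(0)=\rho\int\mathbf t\,ds$.

The target fixes $\mathbf a$ and moves $\mathbf t$ through the angle $\theta$. Let $\eta$ be the angle between $\mathbf t(T)$ and its target value. Equation (8) gives

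$$\rho\Big|\int\mathbf t\,ds\Big|\le2\sqrt{\mathcal I},\qquad \sin\frac\eta2\le\sqrt{\mathcal I}. \tag{9}$$

Equation (2) follows from $\eta\ge\theta-L$, and Eq. (3) from part (a).

For Eq. (4), extend $\mathbf t$ to its target value along a geodesic of length $\eta$. This changes the integral by at most $\eta$. The function $d_\theta$, continued by zero beyond $L_\theta$, is 1-Lipschitz. Part (b) therefore gives $|\int\mathbf t\,ds|\ge d_\theta(L)-2\eta$ for the original path. Inserting this and $\eta\le\pi\sqrt{\mathcal I}$ into Eq. (9) proves Eq. (4).

For unbounded amplitude, take $\mu=0$. ∎

### Weak-coupling optimum (Theorem 3)

The lower bounds follow from Theorem 1, since $\theta\to\pi/2$ and $\rho=O(J)$. Durations with $KT$ bounded away from $\pi/2$ from below are handled by Eq. (2), and the rest by Eqs. (3) and (4). We now construct matching pulses, all of duration $O(1/J)$.

*Coordinates.* The vector $G_0(T)$ lies within $\nu T=O(J)$ of $G_0(0)$. Let $\rho\mathbf r$ be its projection onto $G_0(0)^\perp\cong\mathbb R^4$. Let $B\in SO(4)$ be the image of $G_1(T),\dots,G_4(T)$ under the plane rotation that returns $G_0(T)$ to $G_0(0)$.

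If $B$ equals its target value $B_V$, that plane rotation is the only error, and

$$\mathcal I=\sin^2\!\big(\tfrac12\arcsin\rho|\mathbf r|\big). \tag{10}$$

Up to $O(J)$, we may compute with $\nu=0$ and use $B=(G_1,\dots,G_4)$ and $\mathbf r=K\int G_1\,dt$. Thus $(\mathbf r,B)$ is the final position and frame of a curve in $\mathbb R^4$ with tangent $G_1$.

*Twists.* At $J=0$, the values $\Omega=0$ and $\Omega_{\max}$ rotate $(G_2,G_3,G_4)$ about the nonparallel axes $G_4$ and $\mathbf n=(2\Omega_{\max}G_2+DG_4)/w$. Both rotations are periodic, so finite on–off sequences generate all of $SO(3)$. We call these rotations twists.

Near-complete turns about $G_4$, $\mathbf n$ and a third independent axis, obtained by conjugation, parametrize a neighbourhood of the identity. All twists near a given one are therefore realized by a continuous family of pulses of bounded duration. At nonzero $J$, their error is $O(J)$.

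*Arcs.* Hold $\Omega_{\max}$ for the multiple of $2\pi/w$ nearest to $\lambda/K$. The generator consists of a rotation at rate $2k\Omega_{\max}/w=K+O(J^2)$ in the plane $(G_1,\mathbf n)$, a rotation at rate $w$ in the orthogonal plane, and an $O(J)$ coupling between the planes.

The coupling shifts the planes by $O(J)$ and the rates by $O(J^2)$. Up to $O(J)$, the fast rotation is therefore trivial, and the curve follows a unit circle for a length $\lambda$.

A fixed finite program of twists and arcs, of total length $L$, is thus realized in time $L/K+O(1)$ with error $O(J)$ in $(\mathbf r,B)$.

*Three-arc programs.* Take coplanar arcs of lengths $\alpha$, $\beta=\gamma+2\alpha$ and $\alpha$, bending in alternate directions. Here $\alpha>0$, and $\gamma$ is $\pi/2$ or $3\pi/2$. Orient them to end with the target tangent, and add a final twist so that $B=B_V$. Then

$$L=\gamma+4\alpha,\qquad |\mathbf r|=|4\sin(\beta/2)-\sqrt2| .$$

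For $\gamma=\pi/2$ and $\alpha\to0$, we get $L\to\pi/2$ and $|\mathbf r|\to\sqrt2$. For $\gamma=3\pi/2$, we get $|\mathbf r|=d_{\pi/2}(L)$ up to $L=L_*$. In both cases $\beta\notin\pi\mathbb Z$.

By Eq. (10), these values match the theorem. It remains to remove the $O(J)$ error at an arbitrarily small cost in length.

*Available corrections.* Varying one parameter moves the rest of the program rigidly. Its derivative lies in the ten-dimensional space of infinitesimal rigid motions of $\mathbb R^4$. An inserted twist gives any rotation fixing the tangent line at that point.

For an arc in a plane $\Pi$, let $M(\Pi)$ be the space of motions whose velocity on $\Pi$ is normal to $\Pi$. It has dimension seven: two affine functions on $\Pi$ specify the normal velocity, and one parameter rotates the normal plane.

Twists at three nearby points of the arc span $M(\Pi)$. Indeed, the three tangent lines are neither parallel nor concurrent, so the affine functions vanishing on them are independent.

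Changing the three arc lengths gives rotations within $\Pi$ about three centres. These are not collinear, because $\beta\notin\pi\mathbb Z$, so they supply the remaining three dimensions.

*Corrections by twists alone.* Arc durations are rounded, so they cannot serve as continuous parameters. We therefore tilt the bending direction slightly out of plane at two nearby points of the middle arc. By the implicit function theorem, small changes of the parameters above restore the endpoint exactly.

The new program has three consecutive arcs in planes $\Pi_1,\Pi_2,\Pi_3$. Successive planes meet in the nonparallel tangent lines $\Lambda_1$ and $\Lambda_2$.

Membership of $M(\Pi_j)\cap M(\Pi_{j+1})$ imposes three conditions on the velocity at the junction and two on the angular velocity. The sum of these two spaces therefore has dimension $7+7-5=9$. It is the hyperplane of motions whose velocity on $\Lambda_j$ is perpendicular to $\Lambda_j$. The hyperplanes for $j=1,2$ differ, so twists alone now span all ten dimensions.

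*Exact endpoint.* Freeze the arc lengths. Choose ten twist parameters $x$, in coordinates where the limiting endpoint map is the identity on a small closed ball centred at the desired endpoint $0$.

The true endpoint map $\Phi_J$ is continuous and uniformly within $O(J)$ of the identity. For small $J$, the map $x\mapsto x-\Phi_J(x)$ sends the ball into itself. Brouwer's theorem then gives a point with $\Phi_J(x)=0$.

Using programs slightly shorter than $L$ proves all claims for $L>\pi/2$. For $L\le\pi/2$, one arc between two twists gives $V_\lambda$ up to $O(J)$, for any $\lambda<L$. Its infidelity tends to $\sin^2(\pi/4-\lambda/2)$. ∎

### Palindromic pulses (Theorem 4)

*Error bound.* Let $U_0$ be the evolution under Eq. (6) with $\nu=0$. On the eigenspace $IX=\sigma=\pm1$, it is a one-qubit evolution $U_\sigma\in SU(2)$. The corresponding Bloch vector obeys

$$\dot{\mathbf s}=\mathbf h_\sigma\times\mathbf s,\qquad \mathbf h_\sigma=(2\Omega+\sigma k,\,0,\,-D).$$

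View $q(t)=U_+^\dagger U_-$ as a unit vector in $\mathbb R^4$. It moves at speed $k$. Define

$$c=\int_0^Tq\,dt,\qquad \delta=\min_\pm\|U_0(T)\mp V_\varphi\|,\qquad x=\nu T/2 .$$

The operator $U_0^\dagger(IZ)U_0$ has off-diagonal blocks $q$ and $q^\dagger$, so the first Dyson term in $\nu$ has norm $\nu|c|/2$. The $n$th term has norm at most $x^n/n!$.

Even terms commute with $IX$ and odd terms anticommute with it, so their contributions are orthogonal. Since $\mathcal I\le\|U\mp V\|^2$, for $\varphi=\pi/2$ we obtain

$$\mathcal I\le\big(\tfrac\nu2|c|+\sinh x-x\big)^2+(\delta+\cosh x-1)^2. \tag{11}$$

The constants are $D/2\pi=0.35003571$ GHz, $k/2\pi=0.00499949$ GHz and $\nu/2=2.243766\times10^{-4}\ \mathrm{ns}^{-1}$.

*Evaluating $\delta$.* Let $R$ be the one-qubit propagator of the first half of a palindrome. The Hamiltonian is real, so $U_\sigma=R^{\mathsf T}R=YR^\dagger YR$. The target block is $Y\,\mathbf s_\sigma\!\cdot(X,Y,Z)$, where

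$$\mathbf s_\sigma=\big(\sigma\sin(\varphi/2),\ \cos(\varphi/2),\ 0\big).$$

Evolving these two vectors through the first half gives

$$\delta^2=\min_\pm\tfrac12\sum_\sigma|\mathbf s_\sigma(T/2)\mp\hat{\mathbf y}|^2 .$$

Write $\mathbf h_\sigma=w_\sigma\mathbf n_\sigma$, with $|\mathbf n_\sigma|=1$, when the drive is on. At time $\tau=\tau_0+\tau_1+\tau_2$, after at most three rotations, decompose

$$\mathbf s_\sigma(\tau)=N_\sigma\mathbf n_\sigma+\sqrt{1-N_\sigma^2}\,\big(\cos\chi_\sigma\,\hat{\mathbf y}+\sin\chi_\sigma\,\mathbf n_\sigma\times\hat{\mathbf y}\big).$$

The last segment adds $w_\sigma\tau_3$ to $\chi_\sigma$. Table II lists the values given by Rodrigues' rotation formula.

**Table II.** Bloch-vector data. The sum $\chi_\sigma+w_\sigma\tau_3$ is taken modulo 360°.

| Pulse | $\sigma$ | $w_\sigma/2\pi$ (GHz) | $10^4N_\sigma$ | $\chi_\sigma$ | $w_\sigma\tau_3$ | Sum | Bound on $\delta$ |
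|---|---|---|---|---|---|---|---|
| $P_0$ | + | 1.06415303 | 0.7 | 160.848° | 10099.153° | 180.001° | $1.6\times10^{-3}$ |
| | − | 1.05471559 | 0.2 | 250.283° | 10009.588° | 179.871° | |
| $P_1$ | + | 2.03138474 | 1.9 | 238.107° | 18301.915° | 180.023° | $5\times10^{-4}$ |
| | − | 2.02153606 | 3.1 | 326.797° | 18213.183° | 179.980° | |
| $P_2$ | + | 2.03138474 | −0.3 | 275.478° | 3684.531° | 0.009° | $2\times10^{-4}$ |
| | − | 2.02153606 | 0.0 | 293.324° | 3666.667° | −0.009° | |
| $P_3$ | + | 2.03059671 | 1.5 | 124.890° | 63235.106° | −0.004° | $3\times10^{-4}$ |
| | − | 2.02074815 | 2.1 | 71.594° | 62928.411° | 0.005° | |

*Bounding $c$.* The central segment lasts $2\tau_3$. During it, $q$ is the sum of two uniform circular motions in orthogonal planes, with rates

$$\kappa=\tfrac12(w_+-w_-),\qquad \bar w=\tfrac12(w_++w_-).$$

Their radii are $\cos(\xi/2)$ and $\sin(\xi/2)$, where $\xi$ is the angle between $\mathbf n_+$ and $\mathbf n_-$. This follows by multiplying the two $SU(2)$ exponentials.

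On each outer interval of length $\tau$, replacing $q$ by its value at that end of the pulse costs at most $k\tau^2/2$. Also, $q(T)$ is within $2\delta$ of $e^{i\varphi Z}$. For $P_0$ and $P_1$, the slow chord exceeds $2/\bar w$, so

$$|c|\le\frac{2\sin\kappa\tau_3}{\kappa}+(\sqrt2+2\delta)\tau+k\tau^2. \tag{12}$$

For $P_1$, the three terms are at most 45.200, 1.664 and 0.044 ns. Thus $|c|<46.91$ ns, and Eq. (11) gives

$$\mathcal I<1.1080\times10^{-4}+3.3\times10^{-7}<1.112\times10^{-4}.$$

*The composite pulse.* Here we also need the direction of each contribution. The integral of the slow circular motion equals $b=\tan(\kappa\tau_3)/\kappa$ times the sum of its endpoint values. A block running from $q_{\rm in}$ to $q_{\rm out}$ therefore contributes $(b+\tau)(q_{\rm in}+q_{\rm out})$, with error at most

$$2k\tau|b|+k\tau^2+2\sin(\xi/2)\,(|b|+1/\bar w).$$

Both blocks have $\sin(\xi/2)<4.3\times10^{-4}$. For $P_2$, $b+\tau=6.319$ ns and the error is below 0.45 ns. For $P_3$, $b+\tau=-15.476$ ns and the error is below 0.80 ns.

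The three angles $\varphi$ add to 90°, and the total $\delta$ is at most $7\times10^{-4}$. Within $2\delta$, the four junction values of $q$ lie on one great circle, at angles $\pm45^\circ$ and $\pm25.85^\circ$. Using these ideal values costs less than 0.08 ns. In nanoseconds,

$$|c|\le\big|2(6.319)(\cos45^\circ+\cos25.85^\circ)-2(15.476)\cos25.85^\circ\big|+1.78<9.4 .$$

With $x<0.0448$, Eq. (11) gives $\mathcal I<4.52\times10^{-6}+2.91\times10^{-6}<7.5\times10^{-6}$. ∎

### Digital pulses (Theorem 2)

*Averaging.* Let $\bar\Omega$ be the slot average of a digital pulse, and $\bar H$ the corresponding Hamiltonian. In an occupied slot, $\bar\Omega/2\pi=\tfrac12\mathrm{erf}(2\sqrt2)$ GHz.

Put $\Theta(t)=\int_0^t(\Omega-\bar\Omega)\,dt'$ and $U=e^{-i\Theta XI}U'$. Then $U'$ evolves under

$$\bar H+\tfrac D2\big[(1-\cos2\Theta)\,ZI-\sin2\Theta\;YI\big].$$

Within a slot of length $h=2$ ps, $\Theta$ is odd about the centre, and $|\Theta|\le a\min(t,h-t)/h$. The sine term therefore has zero mean. In the interaction picture of $\bar H$, the operator $YI$ changes at a rate of at most $w_+$, taken from the $P_0$ row of Table II.

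The Dyson series then bounds the error per occupied slot by

$$\frac{Dha^2}{12}+\frac{Dw_+ah^2}{24}+\frac12\Big(\frac{Dha}{4}\Big)^2<3.0\times10^{-8}.$$

A partial slot contributes at most $Dha/4<7\times10^{-6}$. These estimates hold in operator norm, with or without the $\nu$ term.

The factor $e^{-i\Theta XI}$ cancels from both $q(t)$ and $G_1(t)$. With times in ns, each differs from its averaged counterpart by at most $3\times10^{-5}t+1.4\times10^{-5}$. For $T\ge14$, their time integrals differ from the averaged ones by at most $1.6\times10^{-5}T^2$.

*Upper bound.* String (5) has 27000 occupied slots, so

$$\delta\le1.6\times10^{-3}+8.1\times10^{-4}.$$

For $P_0$, the terms of Eq. (12) are at most 47.518, 3.246 and 0.165 ns. Averaging adds at most 0.053 ns, so $|c|<50.99$ ns. Equation (11) gives

$$\mathcal I<1.310\times10^{-4}+6.3\times10^{-6}<1.375\times10^{-4}.$$

*Lower bound.* The average of any string has amplitude at most $2\pi\times0.5$ GHz. For this limit, $\rho>0.015133$, $K=0.029652\ \mathrm{ns}^{-1}$, and $|\mathbf a-G_0|\le\mu\nu/D<4\times10^{-7}$.

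Under the averaged pulse, $\mathbf a$ moves by at least $2\rho\sin(KT/2)$. For both pulses, $G_0(T)-G_0(0)=\nu\int G_1\,dt$. Applying Eq. (8) to $G_0$ gives, for the digital pulse,

$$\sqrt{\mathcal I}\ge\rho\sin(KT/2)-3.6\times10^{-9}\,T^2-4\times10^{-7}.$$

At $T=57.304$, the right side exceeds $0.01135$, so $\mathcal I>1.28\times10^{-4}$. On $[60,150]$ it is concave and exceeds $0.01174$ at both ends, so $\mathcal I>1.378\times10^{-4}$. ∎

## References

1. M. Bukov et al., Phys. Rev. X **8**, 031086 (2018).
2. N. Khaneja et al., J. Magn. Reson. **172**, 296 (2005).
3. M. Dalgaard, F. Motzoi, J. J. Sørensen and J. Sherson, *Global optimization of quantum dynamics with AlphaZero deep exploration*, arXiv:1907.05672.
4. C. Rigetti and M. Devoret, Phys. Rev. B **81**, 134507 (2010).
5. S. Kirchhoff et al., *Optimized cross-resonance gate for coupled transmon systems*, arXiv:1701.01841.
6. M. Dalgaard, F. Motzoi, J. H. M. Jensen and J. Sherson, *Hessian-based optimization of constrained quantum control*, arXiv:2006.00935.
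7. N. Khaneja, R. Brockett and S. J. Glaser, Phys. Rev. A **63**, 032308 (2001).
8. H. Zhang, Z. Kuang, S. Puri and O. D. Miller, Phys. Rev. Lett. **127**, 110506 (2021).
9. Y. Naceur and L. Balada Gaggioli, *Reachability and optimal-time certificates for quantum control*, arXiv:2606.24645.
10. J. Zeng and E. Barnes, Phys. Rev. A **98**, 012301 (2018).
11. D. Buterakos, S. Das Sarma and E. Barnes, PRX Quantum **2**, 010341 (2021).
12. H. Nelson and E. Barnes, *How fast can a quantum gate be? Exact speed limits from geometry*, arXiv:2604.23031.
13. H. K. Cummins, G. Llewellyn and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).
14. S. Kukita, H. Kiya and Y. Kondo, *Optimal quantum controls robust against detuning error*, arXiv:2405.11170.
15. D. Burgarth et al., Phys. Rev. A **81**, 040303(R) (2010).
16. A. Schur, Math. Ann. **83**, 143 (1921); E. Schmidt, Sitzungsber. Preuss. Akad. Wiss., 485 (1925).
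17. L. E. Dubins, Am. J. Math. **79**, 497 (1957); H. J. Sussmann, Proc. 34th IEEE Conference on Decision and Control, 3306 (1995).
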